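\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theos}{Theorem}[section]
\newtheorem{lemms}{Lemma}[section]
\newtheorem{props}{Proposition}[section]
\newtheorem{defis}{Definition}[section]
\newtheorem{rems}{Remark}[section]
\newcommand{\Proof}{\medskip\noindent\underline{Proof:}\quad}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Small divisors and Gevrey normalization: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\def\abstractname{R\'esum\'e}
\begin{abstract}
D'apr\`es un th\'eor\`eme de Braaksma et Stolovitch, les normalisations
sectorielles d'un champ de vecteurs $1$-r\'esonant sont Gevrey d'ordre
$(1+\gamma)/k$, o\`u $\gamma$ est le type diophantien de la partie lin\'eaire et
$k$ le degr\'e de la forme normale en le mon\^ome r\'esonant. Nous en donnons une
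preuve courte, valable pour tout $k$, qui repose sur l'it\'eration de Picard et
les in\'egalit\'es de Cauchy.
\end{abstract}
\def\abstractname{Abstract}
\begin{abstract}
By a theorem of Braaksma and Stolovitch, the sectorial normalizations of a
$1$-resonant vector field are Gevrey of order $(1+\gamma)/k$, where $\gamma$ is
the diophantine type of the linear part and $k$ is the degree of the normal form
in the resonance monomial. We give a short proof, the same for all $k$, which
rests on Picard iteration and Cauchy's inequalities. No Borel or Laplace
transform is used.
\end{abstract}
\tableofcontents

\section{Introduction}

Let $X$ be a germ of holomorphic vector field vanishing at the origin of $\C^n$,
$n\geq 2$, with linear part $s=\sum_i\lambda_ix_i\,\partial/\partial x_i$. Suppose
that all the resonances of $s$ come from a single monomial $x^r$, and that this
monomial is not a first integral of the formal normal form. Then $X$ has a
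polynomial normal form \cite{Ich}, but the formal transformation leading to it
diverges as a rule.

For $n=2$, J. Martinet and J.-P. Ramis \cite{MR1,MR2} proved that this
transformation is summable. For $n\geq3$ small divisors appear; their effect on
the formal series was studied by J. \'Ecalle \cite{Ec}. L. Stolovitch \cite{St}
constructed holomorphic normalizing transformations on sectorial domains.
B. Braaksma and L. Stolovitch \cite{BS} then showed that these transformations are
Gevrey functions of $x^r$, of an order determined by the diophantine type of $s$.
This is theorem \ref{main} below.

Their proof takes place in the Borel plane. The Borel transforms of the Taylor
coefficients of the transformation satisfy a recursive system of convolution
equations. They are bounded near the origin by means of an integral representation
and a majorant series, first in Poincar\'e rank one and then in any rank by
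ramification. A second theorem estimates all their derivatives along rays, returns
to the original variable by the Laplace transform, and sums over the coefficients.

Two other methods have since been used on neighbouring problems. For vector fields
with one zero eigenvalue, P. Bonckaert and P. De Maesschalck \cite{BDM} proved
formal Gevrey bounds, and obtained summability from a fixed point argument in the
Borel plane. That argument, extended to any rank in \cite{DMK}, removes the
monomials whose divisors are large. M. Chatal and L. Stolovitch \cite{CS} deduced
the Gevrey property for $1$-resonant biholomorphisms from the Ramis--Sibuya
theorem. This requires sectors which cover a punctured disc, and in our situation
\cite{St} provides these only when all the $\lambda_i$ are real.

In this article we give a {\bf direct and elementary proof} of the theorem of
Braaksma and Stolovitch. We write the conjugacy equation as $g=Tg$, where the
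operator $T$ makes sense {\bf on discs as well as on sectors}. One estimate (lemma
\ref{step}) shows that the $m$th iterate $T^m0$ is holomorphic on a small disc, and
lies within $2^{-m}$ of $g$ where that disc meets the sector. The Gevrey order is
read off from the radii of the discs. The only result we quote is the existence
theorem of \cite{St}, which defines the transformations under study and is also
the starting point of \cite{BS}.

The two devices that we combine are classical. Making $m$ steps, each of which
shrinks the domain by an amount of order $1/m$, is the usual way to obtain
exponentially small remainders in averaging theory, as in the work of A. Neishtadt
\cite{Ne}; see \cite{RS,IL} for related Gevrey and normal form estimates.
Recognizing a Gevrey function from holomorphic pieces on shrinking discs is an
idea of J.-C. Tougeron \cite{To}, recalled in \cite[section 3]{BS}.

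\section{Sectorial normalization of $1$-resonant vector fields}

We write $\N^n_2$ for the set of $Q\in\N^n$ with $|Q|=q_1+\dots+q_n\geq2$, and
$(Q,\lambda)=\sum_i q_i\lambda_i$. The space $\C^n$ carries the maximum norm, and
$e_1,\dots,e_n$ is its canonical basis. Let $D(\rho)\subset\C$ and
$P(R)\subset\C^n$ be the open disc and polydisc with center $0$ and radii $\rho$
and $R$. A sector is a set
$$
S(d,\theta,\rho)=\{z\in\C \mid 0<|z|<\rho,\ |\arg z-d|<\theta\},
\qquad 0<\theta\leq\pi .
$$
Its proper subsectors are the $S(d,\theta',\rho')$ with $\theta'<\theta$ and
$\rho'<\rho$.

\begin{defis}
The linear field $s$ is $1$-resonant, with resonance monomial $x^r$, if
$r\in\N^n\setminus\{0\}$ satisfies $(r,\lambda)=0$ and every solution $Q\in\N^n$
of $(Q,\lambda)=\lambda_i$ has the form $Q=e_i+lr$ with $l\in\N$.
\end{defis}

Let $s$ be $1$-resonant and let $k\geq1$ be an integer. As in \cite{St,BS}, we
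consider a {\bf well prepared} vector field and its normal form,
\begin{equation}\label{field}
X=X_0+(x^r)^k\sum_{i=1}^n f_i(x)\frac{\partial}{\partial x_i},\qquad
X_0=\sum_{i=1}^n x_i\left(\lambda_i+\alpha_i(x^r)^k\right)
\frac{\partial}{\partial x_i}.
\end{equation}
Here $\beta:=(r,\alpha)\neq0$ and the $f_i$ are holomorphic germs of order at
least two.\footnote{This is the convention of \cite[section 5]{BS}, and it is no
restriction. A term in $x_i$ in $f_i$ belongs to the normal form. The other
conditions allow further linear terms only when $x^r$ is a coordinate, say $x_1$.
These are terms $c_ix_1$ in $f_i$, $i\neq1$, and they are removed by the
polynomial change $x_i\mapsto x_i+c_ix_1^{k+1}/\lambda_i$, which affects neither
the hypotheses nor the conclusions below.}
The germ $f_i$ is divisible by $x_i$ if $r_i\neq0$ and by $x^r$ if $r_i=0$, and
$\sum_{r_i\neq0} r_if_i/x_i=0$. After a dilation of one coordinate we may, and do,
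assume that $\beta=1$. The hypotheses of \cite{St,BS} are then:
\begin{itemize}
\item $(H'_1)$ $\im\lambda_i\geq0$ for all $i$, and either some $\lambda_i$
vanishes or at least two of them are real.
\item $(H'_2)$ There is a real $\lambda_{i_0}\neq0$ such that
$\re(\alpha_i-\alpha_{i_0}\lambda_i/\lambda_{i_0})>0$ for every $i\neq i_0$ with
$\lambda_i$ real.
\item $(H'_3)$ $x_i$ divides $f_i$ whenever $\lambda_i$ is not real.
\end{itemize}

Put $\Lambda=\operatorname{diag}(\lambda_i)$ and
$A=\operatorname{diag}(\alpha_i)$. Since $X(x^r)=(x^r)^{k+1}$, treating $z=x^r$ as
an independent variable leads from $X$ and $X_0$ to the systems
\begin{align}
z^{k+1}\frac{dx}{dz}&=(\Lambda+z^kA)x+z^kf,\label{nonlin}\\
z^{k+1}\frac{dy}{dz}&=(\Lambda+z^kA)y.\label{lin}
\end{align}
By a {\it linearization} of (\ref{nonlin}) on a sector $S$ we mean a map
$g(z,y)=\sum_{Q\in\N_2^n}g_Q(z)y^Q$ with values in $\C^n$, holomorphic on the
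product of $S$ and a polydisc, such that $x=y+g(z,y)$ transforms (\ref{nonlin})
into (\ref{lin}).

\begin{theos}[Stolovitch {\cite[th\'eor\`emes 2.7.1 and 3.3.1]{St}}]\label{exist}
Assume $(H'_1)$, $(H'_2)$ and $(H'_3)$. Let $0<\epsilon<\pi/k$ and let
$0\leq j\leq 2k-1$, with $j$ even unless all the $\lambda_i$ are real. For small
$\rho$, system (\ref{nonlin}) has a bounded linearization $g^j$ on
$S_j=S\left(\frac\pi k(j+\frac12),\frac\pi k-\epsilon,\rho\right)$ with the
following properties.
\begin{enumerate}
\item For small $R$, the map $x=y+g^j(y^r,y)$ preserves the resonance monomial and
transforms $X$ into $X_0$ on $\{y\in P(R)\mid y^r\in S_j\}$.
\item Each $g^j_Q$ has an asymptotic expansion $\hat g_Q\in\C[[z]]^n$ on $S_j$ in
the sense of Poincar\'e. If $\hat g=\sum_Q\hat g_Q(z)y^Q$, then $y+\hat g(y^r,y)$
is the formal normalizing transformation of $X$.
\end{enumerate}
\end{theos}

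The maps $y+g^j(y^r,y)$ are the {\bf sectorial normalizing biholomorphisms} of
$X$. In \cite{St} and \cite[section 2]{BS}, $g^j$ is said to be asymptotic to
$\hat g$ in the sense of G\'erard--Sibuya. Of this notion we have kept only the
expansions of the coefficients and the boundedness. (The latter holds on proper
subsectors, which is enough since $\epsilon$ is arbitrary.) The theorem says
nothing about the growth of the constants in these expansions.

\section{Gevrey functions and $k$-sums}

We use the definitions of \cite[section 3]{BS}.

\begin{defis}
Let $\sigma>0$, let $S$ be a sector and $P$ a polydisc. A holomorphic map $g$ on
$S\times P$ is $\sigma$-Gevrey on $S$, uniformly on $P$, if there is a series
$\sum_{\nu\geq0}b_\nu(y)z^\nu$, with coefficients holomorphic on $P$, such that for
each proper subsector $S'$ there are constants $B$ and $C$ with
\begin{equation}\label{gevrey}
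\Big|g(z,y)-\sum_{\nu<N}b_\nu(y)z^\nu\Big|\leq CB^N\Gamma(1+N\sigma)|z|^N
\end{equation}
for all $N\in\N$ and $(z,y)\in S'\times P$. If $\sigma=1/k$ and the opening of $S$
exceeds $\pi/k$, the series is $k$-summable in the direction bisecting $S$, and
$g$ is its $k$-sum.
\end{defis}

\begin{defis}
A map is Gevrey of order $\sigma$ in the monomial $y^r$ if it can be written
$g(y^r,y)$ with $g$ as above. A formal series is $k$-summable in $y^r$ if it can be
written $\hat g(y^r,y)$ with $\hat g$ a $k$-summable series.
\end{defis}

\section{Main results}

The first statement is an elementary criterion, a variant of one half of
Tougeron's characterization \cite{To}. It is proved in section \ref{last}.

\begin{theos}\label{crit}
Let $g$ be holomorphic on $S\times P$ with $|g|\leq1$. Let $a,\sigma>0$ and
$\rho_m=am^{-\sigma}$. Put $u_0=0$, and suppose that for each $m\geq1$ there is a
holomorphic map $u_m$ on $D(\rho_m)\times P$ such that
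$$
|u_m-u_{m-1}|\leq2^{-m}\ \mbox{ on } D(\rho_m)\times P,\qquad
|g-u_m|\leq 2^{-m}\ \mbox{ on } (S\cap D(\rho_m))\times P .
$$
Then $g$ satisfies an estimate (\ref{gevrey}) on the whole of $S\times P$.
\end{theos}

For $Q\in\N^n_2$ and $1\leq i\leq n$ we set
$$
\lambda_{Q,i}=(Q,\lambda)-\lambda_i,\qquad \alpha_{Q,i}=(Q,\alpha)-\alpha_i,
$$
and we call the pair $(Q,i)$ {\it resonant} if $\lambda_{Q,i}=0$.

\begin{defis}
The linear part is diophantine of type $\gamma\geq0$ if, for some $c>0$, every
non-resonant pair satisfies $|\lambda_{Q,i}|>c\,|Q|^{-\gamma}$.
\end{defis}

The second statement is the main theorem of \cite{BS}.

\begin{theos}[Braaksma--Stolovitch {\cite[theorem 4.2]{BS}}]\label{main}
Let the vector field (\ref{field}) satisfy $(H'_1)$, $(H'_2)$ and $(H'_3)$, and let
its linear part be diophantine of type $\gamma\geq0$. Then its sectorial
normalizing biholomorphisms are {\bf Gevrey of order $(1+\gamma)/k$} in the
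resonance monomial. When $\gamma=0$, its formal normalizing transformation is
$k$-summable in that monomial.
\end{theos}

\begin{rems}
The exponent arises as follows. On non-resonant terms, the operator $T$ gains a
factor $z^k$ and loses $1+\gamma$ derivatives: one from the equation and $\gamma$
from the small divisors. If the domain shrinks by $1/m$ at each of $m$ steps, each
step costs a factor of order $|z|^km^{1+\gamma}$. This factor is small on a disc
whose radius is of order $m^{-(1+\gamma)/k}$.
\end{rems}

\section{Proof of theorem \ref{main}}

We prove a statement about system (\ref{nonlin}) in which $\lambda$ and $\alpha$
are any vectors of $\C^n$ and $f$ may depend on $z$. Thus
$f(z,x)=\sum_{J\in\N^n_2}f_J(z)x^J$ is a bounded holomorphic map from
$D(\rho_*)\times P(R_*)$ to $\C^n$. We introduce the hypothesis
\begin{itemize}
\item $(H)$ $\re\alpha_{Q,i}\geq1$ for every resonant pair $(Q,i)$.
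\end{itemize}
It holds automatically in the $1$-resonant case (see section \ref{deduce}).

\begin{theos}\label{ode}
Assume $(H)$, and let $\Lambda$ be diophantine of type $\gamma\geq0$. Then every
bounded linearization $g$ of (\ref{nonlin}) on a sector $S=S(d,\theta,\rho_*)$ is
$(1+\gamma)/k$-Gevrey on $S$, uniformly on some polydisc.
\end{theos}

The direction and the opening of $S$ are arbitrary, and $g$ is not assumed to have
an asymptotic expansion. For linear partial differential equations, results of
this kind are due to S. \=Ouchi \cite{Ou}.

\subsection{The fixed point equation}\label{fixed}

Let $U\subset D(\rho_*)$ be a sector or a disc centered at $0$. For a scalar series
$w=\sum_Qw_Q(z)y^Q$ with coefficients holomorphic on $U$, we use the majorant norm
$$
\|w\|_{U,R}=\sum_Q R^{|Q|}\sup_U|w_Q|\in[0,+\infty].
$$
It is submultiplicative and it bounds $|w|$ on $U\times P(R)$. The norm of a vector
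of series is the largest norm of a component. The letters $u,v$ denote
$\C^n$-valued series of order at least two in $y$, and $u_{Q,i}$ is the coefficient
of $y^Q$ in the $i$th component of $u$.

Put $F(u)=f(z,y+u)$. Let $\|\cdot\|$ be any of the norms $\|\cdot\|_{U,R'}$ with
$R'\leq R$, and let $\|u\|,\|v\|\leq R$. Then $\|(y+u)^J\|\leq(2R)^{|J|}$. Changing
one factor at a time, we write $(y+u)^J-(y+v)^J$ as a sum of $|J|$ terms
$w\,(u_i-v_i)$ with $\|w\|\leq(2R)^{|J|-1}$. Since
$|f_J|\leq R_*^{-|J|}\sup|f|$ and $|J|\geq2$, summing over $J$ gives
$\|F(u)\|=O(R^2)$ and $\|F(u)-F(v)\|\leq O(R)\|u-v\|$ as $R\to0$, uniformly in $U$
and $R'$. Cauchy's inequalities also give $\|g\|_{S,R}=O(R^2)$. So we can fix
$R\leq1$, once and for all, such that $\|g\|_{S,R}\leq R$ and, for all these norms,
\begin{equation}\label{F}
\|F(u)\|\leq \tfrac14R,\qquad \|F(u)-F(v)\|\leq\tfrac14\|u-v\|
\qquad\mbox{if } \|u\|,\|v\|\leq R .
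\end{equation}

Substitute $x=y+g(z,y)$ in (\ref{nonlin}), use (\ref{lin}), and compare the
coefficients of $y^Q$. This gives
\begin{equation}\label{coef}
\lambda_{Q,i}\,g_{Q,i}+z^k\left(zg_{Q,i}'+\alpha_{Q,i}\,g_{Q,i}\right)
=z^kF(g)_{Q,i}.
\end{equation}
We define $Tu=L(u,F(u))$, where $L$ is the linear function of the pair $(u,v)$
given by
$$
L(u,v)_{Q,i}(z)=
\begin{cases}
\dfrac{z^k}{\lambda_{Q,i}}
\left(v_{Q,i}(z)-\alpha_{Q,i}\,u_{Q,i}(z)-zu'_{Q,i}(z)\right)
&\mbox{if }\lambda_{Q,i}\neq0,\\[3mm]
\displaystyle\int_0^1\tau^{\alpha_{Q,i}-1}\,v_{Q,i}(\tau z)\,d\tau
&\mbox{if }\lambda_{Q,i}=0 .
\end{cases}
$$
Discs and sectors are stable under $z\mapsto\tau z$ for $0<\tau\leq1$. Hence $T$
makes sense on both, and it commutes with restriction. We claim that
$$
Tg=g .
$$
For a non-resonant pair this is (\ref{coef}). For a resonant pair, (\ref{coef})
says that $\tau^{\alpha_{Q,i}-1}F(g)_{Q,i}(\tau z)$ is the derivative in $\tau$ of
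$\tau^{\alpha_{Q,i}}g_{Q,i}(\tau z)$. The latter function tends to $0$ with $\tau$,
by $(H)$ and because $g$ is bounded. Integration over $(0,1]$ proves the claim.

\subsection{Estimate for one step}

Fix $0<\eta<\min(1,\theta)$. Given $0<\rho\leq\rho_*$, we consider two decreasing
families of domains, indexed by $0\leq t\leq\eta$:
$$
U_t=D(\rho e^{-t})\qquad\mbox{or}\qquad U_t=S(d,\theta-t,\rho e^{-t}).
$$
For either family we write $\|\cdot\|_t=\|\cdot\|_{U_t,Re^{-t}}$. These norms
decrease as $t$ increases. Choose $K$ such that $|\alpha_{Q,i}|\leq K|Q|$ for all
pairs, and put
$$
C_0=\frac4c\,\sup_{\xi>0}\ \xi^\gamma(1+K\xi)e^{-\xi}.
$$

\begin{lemms}\label{step}
Let $0\leq t<t+\delta\leq\eta$ and $C_0\rho^k\leq\delta^{1+\gamma}$. For either
family, if $\|u\|_t,\|v\|_t\leq R$, then
$$
\|Tu\|_{t+\delta}\leq\tfrac12R,\qquad
\|Tu-Tv\|_{t+\delta}\leq\tfrac12\|u-v\|_t .
$$
\end{lemms}

\Proof By (\ref{F}) and the linearity of $L$, it is enough to show that for all
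$u,v$ of finite norm
\begin{equation}\label{L}
\|L(u,v)\|_{t+\delta}\leq\tfrac14\|u\|_t+\|v\|_t .
\end{equation}
If $(Q,i)$ is resonant, then $|\tau^{\alpha_{Q,i}-1}|\leq1$ by $(H)$, so that
$|L(u,v)_{Q,i}|\leq\sup_{U_t}|v_{Q,i}|$ on $U_t$.

Let $(Q,i)$ be non-resonant, $q=|Q|$ and $z\in U_{t+\delta}$. For $|\zeta|<\delta$
the point $ze^\zeta$ lies in $U_t$. Cauchy's inequality in $\zeta$ therefore gives
$|zu_{Q,i}'(z)|\leq\delta^{-1}\sup_{U_t}|u_{Q,i}|$. As $\delta\leq1$, we obtain
$$
e^{-q\delta}\,|L(u,v)_{Q,i}(z)|\leq
\frac{\rho^kq^\gamma}{c}\Big(\frac1\delta+Kq\Big)e^{-q\delta}
\Big(\sup_{U_t}|u_{Q,i}|+\sup_{U_t}|v_{Q,i}|\Big).
$$
With $\xi=q\delta$, the factor in front of the last bracket is
$$
\frac{\rho^k}{c\,\delta^{1+\gamma}}\ \xi^\gamma(1+K\xi)e^{-\xi}\leq\frac14 .
$$
Multiplying these bounds by $(Re^{-t})^{|Q|}$ and summing over $Q$ yields
(\ref{L}). \qed

\subsection{End of proof of theorem \ref{ode}}\label{iterate}

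Let $u_0=0$ and $u_{l+1}=Tu_l$. These are formal series in $y$ whose coefficients
are holomorphic on $D(\rho_*)$. Put $\sigma=(1+\gamma)/k$, and choose
$0<a\leq\rho_*$ with $C_0a^k\leq\eta^{1+\gamma}$. Given $m\geq1$, take
$$
\delta=\eta/m,\qquad \rho=am^{-\sigma}.
$$
Then $C_0\rho^k\leq\delta^{1+\gamma}$, so lemma \ref{step} applies at
$t=0,\delta,\dots,(m-1)\delta$. Its first inequality shows, for both families, that
$\|u_l\|_{l\delta}\leq R/2$ for $0\leq l\leq m$. On the sectors we also have $Tg=g$
and $\|g\|_t\leq R$ for all $t$. The second inequality now gives, by induction on
$l=1,\dots,m$,
\begin{align*}
\|u_l-u_{l-1}\|_{l\delta}&\leq2^{-l}R\quad\mbox{for the discs,}\\
\|g-u_l\|_{l\delta}&\leq2^{-l}R\quad\mbox{for the sectors.}
\end{align*}
Take $l=m$, so that $l\delta=\eta<1$, and recall that $R\leq1$. We obtain the
hypotheses of theorem \ref{crit} for the radii $\rho_m=ae^{-\eta}m^{-\sigma}$, the
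sector $S(d,\theta-\eta,\rho_*)$ and the polydisc $P(R/e)$. Hence (\ref{gevrey})
holds on their product. The number $\eta$ is arbitrarily small, $R$ does not depend
on it, and neither do the $b_\nu$, because an asymptotic expansion is unique. So
$g$ is $\sigma$-Gevrey on $S$, uniformly on $P(R/e)$. \qed

\subsection{Deduction of theorem \ref{main}}\label{deduce}

Since $s$ is $1$-resonant, a resonant pair has $Q=e_i+lr$ with $l\geq1$. Then
$\alpha_{Q,i}=l(r,\alpha)=l$, so $(H)$ holds. By theorem \ref{ode}, each map $g^j$
of theorem \ref{exist} is $(1+\gamma)/k$-Gevrey on $S_j$, uniformly on a polydisc.
This means that $y+g^j(y^r,y)$ is Gevrey of that order in $y^r$.

Taking the coefficient of $y^Q$ in (\ref{gevrey}) by Cauchy's formula, we see that
the Gevrey expansion of $g^j$ is $\hat g$. Let $\gamma=0$ and choose
$\epsilon<\pi/(2k)$. The Gevrey order is then $1/k$ and the opening of $S_j$
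exceeds $\pi/k$. Thus $\hat g$ is $k$-summable in the direction
$\frac\pi k(j+\frac12)$, with sum $g^j$, and $y+\hat g(y^r,y)$ is $k$-summable in
$y^r$. \qed

\subsection{A complement for systems which are not $1$-resonant}

This subsection is not needed for theorem \ref{main}. In \cite[theorem 5.1]{BS},
the Gevrey property is also stated for the linearizations which
\cite[th\'eor\`eme 2.7.1]{St} provides for certain systems with other resonances.
These linearizations are again bounded, and their coefficients have asymptotic
expansions. We show that our proof covers them.

The hypotheses made there include the following: $\im\lambda_i\geq0$ for all $i$,
and either $(H'_2)$ holds or $\re\alpha_i>0$ whenever $\lambda_i$ is real. So there
is a real $\kappa$ with $\re\alpha_i-\kappa\lambda_i>0$ for all real $\lambda_i$.
Indeed, in the first case take
$\kappa=\re\alpha_{i_0}/\lambda_{i_0}-\varepsilon\lambda_{i_0}$ with
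$\varepsilon>0$ small, and in the second take $\kappa=0$. For large $\kappa'$, all
the numbers $\mu_i=\re\alpha_i-\kappa\re\lambda_i+\kappa'\im\lambda_i$ are then
positive. A resonant pair satisfies $\re\alpha_{Q,i}=(Q,\mu)-\mu_i$. Hence only
finitely many pairs violate $(H)$, and the next statement applies.

\begin{props}
In theorem \ref{ode}, allow finitely many exceptions to $(H)$, but assume that each
$g_Q$ has an asymptotic expansion in $\C[[z]]^n$ on $S$. Then the conclusion holds
on every proper subsector $S'$ of radius at most $1$.
\end{props}

\Proof Choose $p,q\in\N$ such that the exceptional pairs satisfy $|Q|\leq q$ and
$\re\alpha_{Q,i}+p\geq1$. Let $Z$ be the operator which multiplies the coefficient
of $y^Q$ by $z^p$ if $|Q|\leq q$, and leaves the others unchanged. Write
(\ref{coef}) as $\mathcal Dg=z^kF(g)$. Then $\mathcal DZ=Z\tilde{\mathcal D}$,
where $\tilde{\mathcal D}$ is obtained from $\mathcal D$ by adding $p$ to the
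$\alpha_{Q,i}$ with $|Q|\leq q$. The new numbers satisfy $(H)$ and are $O(|Q|)$.

Let $G=\sum_{2\leq|Q|\leq q}G_Q(z)y^Q$ be a polynomial with $g_Q-G_Q=O(z^{p+k})$ on
$S'$ for $|Q|\leq q$. Then $\tilde g=Z^{-1}(g-G)$ is bounded for $z\in S'$, and
$\tilde{\mathcal D}\tilde g=z^k\tilde F(\tilde g)$, where
$$
\tilde F(u)=Z^{-1}\big(F(G+Zu)-F(G)\big)+E,\qquad
E=Z^{-1}\big(F(G)-z^{-k}\mathcal DG\big).
$$
Multiplication by a scalar series $w$ does not lower the degree in $y$. So
$Z^{-1}(wZu)$ involves no negative power of $z$, and its norm is at most
$\|w\|\,\|u\|$ on domains where $|z|\leq1$. Since $\|y+G+Zu\|\leq3R$ for small $R$,
the argument leading to (\ref{F}) gives
$\|\tilde F(u)-\tilde F(v)\|\leq O(R)\|u-v\|$ for $\|u\|,\|v\|\leq R$.

For $|Q|>q$ we have $E_Q=F(G)_Q$. For $|Q|\leq q$, the coefficient $E_Q$ is
holomorphic except for a possible pole at $0$. It equals
$z^{-k}(\tilde{\mathcal D}\tilde g)_Q-(\tilde F(\tilde g)-\tilde F(0))_Q$, which is
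bounded near $0$ on the bisector of $S'$, because $\tilde g_Q$ and hence
$z\tilde g_Q'$ are $O(z^k)$ there. So there is no pole, and
$\|\tilde F(0)\|=\|E\|=O(R^2)$ on discs as well as on sectors.

Thus $\tilde F$ satisfies (\ref{F}) for small $R$, and sections
\ref{fixed}--\ref{iterate} apply without change to $\tilde g$. It follows that
$\tilde g$ is $(1+\gamma)/k$-Gevrey on $S'$, and so is
$g=G+\tilde g+(z^p-1)\sum_{|Q|\leq q}\tilde g_Qy^Q$. \qed

\section{Proof of theorem \ref{crit}}\label{last}

Write $u_m-u_{m-1}=\sum_{\nu\geq0}b_{m,\nu}(y)z^\nu$. By Cauchy's inequalities,
$|b_{m,\nu}|\leq2^{-m}\rho_m^{-\nu}$ on $P$. Hence each series
$b_\nu=\sum_{m\geq1}b_{m,\nu}$ converges uniformly on $P$.

Fix $(z,y)\in S\times P$ and $N\in\N$. The numbers $\xi_m=2|z|/\rho_m$ increase to
infinity. Let $M\geq0$ be the number of indices $m\geq1$ with $\xi_m\leq1$. Then
$$
g-\sum_{\nu<N}b_\nu z^\nu=(g-u_M)
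+\sum_{m\leq M}\,\sum_{\nu\geq N}b_{m,\nu}z^\nu
-\sum_{m>M}\,\sum_{\nu<N}b_{m,\nu}z^\nu .
$$
In both double sums we have $\xi_m^\nu\leq\xi_m^N$, and therefore
$|b_{m,\nu}z^\nu|\leq2^{-m-\nu}\xi_m^N$. Moreover
$|g-u_M|\leq2^{-M}\leq2\cdot2^{-M-1}\xi_{M+1}^N$. Consequently
$$
\Big|g-\sum_{\nu<N}b_\nu z^\nu\Big|\leq4\sum_{m\geq1}2^{-m}\xi_m^N
=4\Big(\frac{2|z|}{a}\Big)^N\sum_{m\geq1}2^{-m}m^{N\sigma}.
$$
Comparing the $m$th term with an integral over $[m,m+1]$, we get
$$
\sum_{m\geq1}2^{-m}m^{N\sigma}\leq2\int_0^\infty2^{-t}t^{N\sigma}dt
=\frac{2\,\Gamma(1+N\sigma)}{(\log2)^{1+N\sigma}} .
$$
This is (\ref{gevrey}), with $C=8/\log2$ and $B=2a^{-1}(\log2)^{-\sigma}$. \qed

\end{document}
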